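# The cohomology of the Milnor fiber of an arbitrary Newton non-degenerate function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral pairs and the Jordan normal form of the monodromy on each cohomology group of the Milnor fiber of a Newton non-degenerate germ. The number of variables is arbitrary, the singularity need not be isolated, and the Newton polyhedron need not be simplicial or convenient. In three variables we give the spectral pairs in closed form.

## 1. Introduction

Let $n\ge2$, and let $f=\sum c_mx^m\in\mathbb C\{x_1,\dots,x_n\}$ be non-zero with $f(0)=0$. Let $\Gamma_+$ be its Newton polyhedron and $\Gamma$ the union of its compact faces. A *face* always means a compact face, including $\emptyset$, which has dimension $-1$. Our only hypothesis is that $f$ is *non-degenerate*: for each face $\sigma\ne\emptyset$, the polynomial $f_\sigma=\sum_{m\in\sigma}c_mx^m$ has no critical point in $(\mathbb C^*)^n$.

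Let $F_f$ be the Milnor fiber, $T=T_sT_u$ the monodromy, and $N=\log T_u$. Put $\mathbf e(\alpha)=e^{2\pi\sqrt{-1}\alpha}$. The symbol $[P]$ is $1$ if the statement $P$ holds, and $0$ otherwise. With the conventions of [JKSY1], the spectral pairs in degree $j$ are recorded by
$$\mathrm{Sp}^j_f(t,u)=\sum_{\alpha,w}\dim \mathrm{Gr}_F^{\lfloor\alpha\rfloor}\mathrm{Gr}^W_{w+[\alpha\in\mathbb Z]}\tilde H^j(F_f,\mathbb C)_{\mathbf e(\alpha)}\;t^\alpha u^w .$$

### Known results

For **isolated** singularities only $j=n-1$ occurs, and the problem is solved. The spectrum is due to Steenbrink [St] and M. Saito [Sa1]. Jung, Kim, Saito and Yoon [JKSY1, Theorems 1, 2, 4, 5] give closed formulas for the spectral pairs of convenient simplicial $f$ with $n=3,4$. In arbitrary dimension, see Matsui–Takeuchi [MT] and Stapledon [Stap] for convenient $f$, [Sa3] for simplicial $f$, and [JKSY2] for all isolated singularities.

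For **non-isolated** singularities, the known formulas give alternating sums over $j$. These include:

- Varchenko's formula for the zeta function [Va];
- the spectrum in the simplicial case, in [JKSY1, Theorem 3] for certain surfaces and in [Sa3, Corollary 1] for all $n$;
- the virtual Hodge numbers [Sa3], [TS].

The strongest result I know on the individual groups is due to T. Saito [TS]. For eigenvalues outside an explicit finite set, he proves that the cohomology is concentrated in degree $n-1$, and he computes its Hodge numbers and Jordan form. Every eigenvalue occurring in a degree $j<n-1$ therefore lies in the excluded set.

### New results

We treat every degree and every eigenvalue. For a face $\sigma$ we use the following notation.

- $C_\sigma$ is the cone over $\sigma$, with $C_\emptyset=\{0\}$. Its complex span is $V_\sigma$, of dimension $d(\sigma)=\dim\sigma+1$.
- $I(\sigma)$ is the smallest $I\subset\{1,\dots,n\}$ with $V_\sigma\subset\mathbb C^I$, and $k(\sigma)=|I(\sigma)|$.
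- $A_\sigma=\mathbb C[C_\sigma\cap\mathbb Z^n]$, graded by the Newton degree $\nu(m)=\max\{\beta\ge0: m\in\beta\Gamma+\mathbb R^n_{\ge0}\}$.
- $\hat q_\sigma(t)$ is $(1-t)^{d(\sigma)}$ times the Hilbert series of $A_\sigma$.
- $g_{\sigma\tau}(t)$ is Stanley's $g$-polynomial of the interval of faces $[\sigma,\tau]$.

Define $\ell_\sigma(t)$, the weighted local $h^*$-polynomial (compare [Stap]), by
$$\hat q_\tau=\sum_{\sigma\le\tau}g_{\sigma\tau}\,\ell_\sigma .\tag{1}$$
If $\sigma$ is a simplex, then $\ell_\sigma$ is the polynomial $q_\sigma$ of [JKSY1]. It counts, by degree, the lattice points of the open parallelotope spanned by the vertices of $\sigma$.

Let $\Sigma$ be the fan of the cones $C_\sigma$, and let $\mathcal A$ be its sheaf of conewise polynomial functions, so $\mathcal A_\tau=\mathrm{Sym}\,V_\tau^*$. The coordinate functions $\xi_1,\dots,\xi_n$ and the function $\nu$ are global sections of degree $1$. For an $\mathcal A$-module $\mathcal M$ and $J\subset\{1,\dots,n\}$, let $\mathcal M_J$ be the space of global sections that vanish at every $\tau$ with $J\not\subset I(\tau)$. Define a complex
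$$K^i(\mathcal M)=\bigoplus_{|J|=i}\mathcal M_J\otimes e_J\subset\mathcal M(\Sigma)\otimes\textstyle\bigwedge^i\mathbb C^n,\qquad\text{with differential }\ \sum_l\xi_l\,e_l\wedge .$$
Let $\mathcal L^\sigma$ be the combinatorial intersection sheaf based at $\sigma$ (recalled in §2). Put
$$H^j_\sigma=H^{j+1}K(\mathcal L^\sigma),\qquad R^j_\sigma(t)=\sum_p\dim H^{j,p}_\sigma\,t^p ,$$
where $H^{j,p}_\sigma\subset H^j_\sigma$ is the part of polynomial degree $j-\dim\sigma-p$. Multiplication by $\nu$ is a nilpotent operator on $H^j_\sigma$. The polynomials $R^j_\sigma$ depend only on the fan $\Sigma$.

**Theorem A.** *Let $f$ be non-degenerate and let $j$ be arbitrary.*

1. *We have*
$$\mathrm{Sp}^j_f(t,u)=\sum_\sigma \ell_\sigma(t)\,u^{\dim\sigma}\,R^j_\sigma(tu^2).$$
2. *Let $\ell_{\sigma,\lambda}$ be the sum of the coefficients of the $t^\alpha$ in $\ell_\sigma$ with $\mathbf e(\alpha)=\lambda$. The number of Jordan blocks of $T$ on $\tilde H^j(F_f,\mathbb C)$ of size $s$ and eigenvalue $\lambda$ is*
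$$\sum_\sigma\ell_{\sigma,\lambda}\cdot\#\{\text{Jordan blocks of size $s$ of $\nu$ on }H^j_\sigma\}.$$
3. *Suppose all intervals $[\sigma,\tau]$ are Boolean. This holds if $\Gamma$ is simplicial or if $\dim\sigma\ge n-3$. Then $H^{j,p}_\sigma\cong H^{j-p}(\mathcal C_\sigma^{\bullet,p})$, where*
$$\mathcal C_\sigma^{q,p}=\bigoplus_{\tau\ge\sigma,\ \dim\tau=q}\textstyle\bigwedge^p\big(\mathbb C^{I(\tau)}/V_\tau\big)$$
*and the differential is the sum of the natural maps with incidence signs.*
4. *Assertion 1 with $u=1$ and assertion 2 remain true if the faces are replaced by the simplices of any lattice triangulation subdividing them.*

Assertions 3 and 4 compute all Betti numbers of $F_f$ from explicit finite complexes. All terms in assertion 1 are non-negative. Hence $\lambda$ is an eigenvalue on $\tilde H^j(F_f)$ if and only if some face $\sigma$ has $\ell_{\sigma,\lambda}\neq0$ and $H^j_\sigma\ne0$.

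The main step is an algebraic model for the cohomology. For $\beta\ge0$, let $K^i_{f,\beta}$ have the basis
$$x^m\,dx_J/x_J\qquad(m\in\beta\Gamma\cap\mathbb Z^n,\quad |J|=i,\quad m_l>0\text{ for all }l\in J).$$
Put $K^i_{f,\beta}=0$ for $\beta<0$. Declare $x^m\cdot x^{m'}$ to be $x^{m+m'}$ if $m,m'$ lie in a common cone of $\Sigma$, and $0$ otherwise. With $f_\Gamma=\sum_{m\in\Gamma}c_mx^m$, the map $df_\Gamma\wedge$ makes $K_f=\bigoplus K^i_{f,\beta}$ a complex.

**Theorem B.** *For all $j$ and all $\alpha\in\mathbb Q$ there are isomorphisms*
$$\mathrm{Gr}_F^{\lfloor\alpha\rfloor}\tilde H^j(F_f,\mathbb C)_{\mathbf e(\alpha)}\cong H^{j+1}(K_f)_{j+1-\alpha}.$$
*They identify $\mathrm{Gr}_FN$ with multiplication by $f_\Gamma$, up to non-zero constants. They are equivariant for any finite subgroup of $(\mathbb C^*)^n$ preserving $f$.*

This extends to non-isolated singularities the descriptions of the Hodge filtration in [Sa1] and of $N$ in [SS].

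Now let $n=3$. Call a face *interior* if $k(\sigma)=3$. We need the following numbers.

- For an edge $\tau$, $a_\tau$ is the number of compact 2-faces containing it.
- For a vertex $v$, $b_v$ is the number of interior edges through $v$, and $c_v$ is the number of components of the link of $v$ in $\Gamma$. Put $o_v=[\text{the link is a circle}]$.
- $\varepsilon_v=\dim\big(\mathbb C^{I(v)}\cap\bigcap_{\tau}V_\tau\big)-1$, where $\tau$ runs over the edges through $v$.
- $\kappa=\#\pi_0(\Gamma\setminus\{\text{vertices}\})+\#\{l: x_l\mid f\}-1$.
- $n_0$ and $n_1$ are the numbers of interior vertices and interior edges.
- $\theta=n_1-\sum_v(k(v)-1)+\sum_{\dim\tau=2}(\#\text{vertices of }\tau-3)$.

**Theorem C.** *Let $n=3$, and suppose $f$ is non-degenerate and is not a monomial times a unit. Then $R^j_\sigma=0$ for $j\ne1,2$, and:*

| $\sigma$ | $R^1_\sigma$ | $R^2_\sigma$ |
|---|---|---|
| 2-face | $0$ | $1$ |
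| edge $\tau$ | $[a_\tau=0]$ | $[a_\tau=2]+[k(\tau)=3]\,t$ |
| vertex $v$ | $c_v-1+\varepsilon_vt$ | $o_v+(b_v+\varepsilon_v+1-k(v))\,t+[k(v)=3]\,t^2$ |
| $\emptyset$ | $\kappa t$ | $(\kappa+\theta)\,t+n_0t^2$ |

For convenient simplicial $f$, the vertex row becomes $R^2_v=[k(v)=3](1+t+t^2)+(\gamma_v-3)t$, where $\gamma_v$ counts all facets of $\Gamma_+$ through $v$. The table then gives Theorems 1 and 2 of [JKSY1]. Their Theorem 3 computes only $\mathrm{Sp}^2_f(t,1)-\mathrm{Sp}^1_f(t,1)$, under additional hypotheses.

### Credit for the methods

Viewing the rings $A_\sigma$ as a pure sheaf on a fan goes back to Borisov–Mavlyutov [BM] and Karu [Ka]. The use of toric intersection complexes to compute weights goes back to Denef–Loeser [DL]. The rescaling argument in §4 adapts an idea from M. Saito's appendix to [JKSY1]. The complexes $\mathcal C_\sigma^{\bullet,p}$ are variants of Ishida's complexes. Related complexes are used for the global twisted cohomology of toric Landau–Ginzburg models by Harder–Lee [HL]; see also [Wa].

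## 2. Sheaves on the fan

We recall the theory of [BBFK] and [BL], with complex coefficients and with linear forms in degree $1$. The open subsets of $\Sigma$ are its subfans. A graded $\mathcal A$-module $\mathcal M$ is *pure* if it is flabby and each stalk $\mathcal M_\tau$ is a finitely generated free $\mathcal A_\tau$-module. A bar denotes reduction modulo $\xi_1,\dots,\xi_n$. We write $\mathcal M(\tau,\partial\tau)$ for the kernel of $\mathcal M_\tau\to\mathcal M(\partial\tau)$.

The sheaf $\mathcal L^\sigma$ is the pure sheaf, unique up to isomorphism, which is supported on $\{\tau\ge\sigma\}$, has stalk $\mathcal A_\sigma$ at $\sigma$, and for which $\overline{\mathcal L^\sigma_\tau}\to\overline{\mathcal L^\sigma(\partial\tau)}$ is bijective for $\tau>\sigma$. For rational fans, those papers prove the following.

**(P1)** Every pure sheaf $\mathcal M$ is isomorphic to $\bigoplus_\sigma B_\sigma\otimes\mathcal L^\sigma$, where $B_\sigma=\ker\big(\overline{\mathcal M_\sigma}\to\overline{\mathcal M(\partial\sigma)}\big)$.

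**(P2)** The $\mathcal A_\tau$-modules $\mathcal L^\sigma_\tau$ and $\mathcal L^\sigma(\tau,\partial\tau)$ are free. Their generators are counted by $g_{\sigma\tau}(t)$ and $t^{d(\tau)-d(\sigma)}g_{\sigma\tau}(1/t)$ respectively.

**(P3)** The direct image of a pure sheaf under a subdivision is pure.

Filter $K(\mathcal L^\sigma)$ by requiring sections to vanish on successive skeleta of $\Sigma$. By flabbiness, the associated graded complex is the sum of the Koszul complexes $\mathcal L^\sigma(\tau,\partial\tau)\otimes\bigwedge^\bullet\mathbb C^{I(\tau)}$. By (P2), the cohomology of this summand is
$$\overline{\mathcal L^\sigma(\tau,\partial\tau)}\otimes\det V_\tau\otimes\textstyle\bigwedge^\bullet(\mathbb C^{I(\tau)}/V_\tau).\tag{2}$$
Hence $H^j_\sigma$ is finite-dimensional, $R^j_\sigma$ is a polynomial, and
$$\sum_j(-1)^jR^j_\sigma(t)=\sum_{\tau\ge\sigma}(-1)^{\dim\tau}(1-t)^{k(\tau)-d(\tau)}g_{\sigma\tau}(t).\tag{3}$$

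**Proof of Theorem A(3).** Under the hypothesis, $\mathcal L^\sigma_\tau=\mathcal A_\tau$ for all $\tau\ge\sigma$. Choose a basis $w_1,\dots,w_{d(\sigma)}$ of $V_\sigma$. For each face $\rho$ covering $\sigma$, choose $w_\rho\in C_\rho\setminus C_\sigma$. The $w_i$ and the $w_\rho$ with $\rho\le\tau$ form a basis of $V_\tau$.

The dual coordinates $z_i,z_\rho$, extended by zero, are global sections of $\mathcal L^\sigma$. The differential is the wedge product with $\sum z_iw_i+\sum z_\rho w_\rho$. The space (2) is represented by
$$\Big(\prod_{\rho\le\tau}z_\rho\Big)\otimes\Big(\det V_\tau\wedge\textstyle\bigwedge^\bullet\mathbb C^{I(\tau)}\Big).$$
These spaces span a subcomplex, since vectors of $V_\tau$ annihilate $\det V_\tau$. Its inclusion is a quasi-isomorphism on graded pieces, hence a quasi-isomorphism.

This subcomplex is $\bigoplus_p\mathcal C^{\bullet,p}_\sigma$. The term $\mathcal C^{q,p}_\sigma$ has exterior degree $q+p+1$ and polynomial degree $q-\dim\sigma$, as required. ∎

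**Lemma 1.** *There is an isomorphism of graded complexes*
$$K_f\cong\bigoplus_\sigma B_\sigma\otimes K(\mathcal L^\sigma)$$
*under which $f_\Gamma$ acts as $1\otimes\nu$. Here $B_\sigma$ is a graded subspace of $\bar A_\sigma=A_\sigma/(x_l\partial_lf_\sigma)_l$ with Hilbert polynomial $\ell_\sigma$. If $m$ is a lattice point in the relative interior of $C_\sigma$ with $\nu(m)<1$, then $x^m$ is a non-zero element of $B_\sigma$. The isomorphism can be chosen equivariant for any finite group $G\subset(\mathbb C^*)^n$ preserving $f$.*

*Proof.* Define a sheaf $\mathcal F$ by $\mathcal F_\tau=A_\tau$, where restriction to a face kills the monomials outside its cone. The sections over a subfan are spanned by the monomials in its support, so $\mathcal F$ is flabby.

Let a linear form $\xi$ on $V_\tau$ act as multiplication by $\sum_{m\in\tau}\xi(m)c_mx^m$. Then $\xi_l$ acts as $x_l\partial_lf_\tau$, and $\nu$ acts as $f_\tau$. By non-degeneracy, a basis of $V_\tau^*$ gives a homogeneous system of parameters of $A_\tau$. This ring is Cohen–Macaulay by Hochster's theorem, so it is finite and free over $\mathcal A_\tau$. Thus $\mathcal F$ is pure, and by definition $K(\mathcal F)=K_f$.

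Split $\mathcal F$ according to the degree modulo $\mathbb Z$ and the character of $G$. Apply (P1) to each summand. By (P2), the Hilbert polynomials of the $B_\sigma$ satisfy (1), so they are the $\ell_\sigma$.

Finally, a monomial of degree less than $1$ is non-zero in $\bar A_\sigma$, and an interior monomial restricts to zero on $\partial\sigma$. ∎

## 3. Proof of Theorem B

### 3.1. A resolution

For $w\in\mathbb R^n_{\ge0}$, put $h(w)=\min\langle w,\Gamma_+\rangle$ and $\min w=\min_lw_l$. Both functions are concave.

Let $\mathfrak a\subset\mathbb C[x]$ be the ideal generated by the monomials of $f$. Take the normalized blow-up of $\mathfrak a\cdot(x_1,\dots,x_n)$, and then a projective toric resolution that does not change its smooth locus. This gives $\pi:Y\to\mathbb C^n$, an isomorphism outside the zero set of $\mathfrak a$. We identify the rays $\rho$ of its fan with their primitive generators. Then:

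- The functions $h$ and $\min$ are linear on each cone.
- If $h(\rho)=0$, then the divisor $D_\rho$ is not exceptional, so $\rho$ is a unit vector $e_l$.
- $E=\pi^{-1}(0)_{\rm red}$ is the union of the $D_\rho$ with $\min\rho>0$.
- Near $E$, the divisor of $f$ is $D=D'+Z$, where $D'=\sum h(\rho)D_\rho$. By non-degeneracy, $Z$ is smooth and transversal to the orbits [Va].

We recall the standard description of the mixed Hodge structure; see [St], [Na] and [PS, §§11.2, 12.1]. Let $\delta$ be a common multiple of the non-zero $h(\rho)$. Let $\tilde Y$ be the normalization of the cover $y^\delta=f$, and let $\tilde E,\tilde Z$ be the reduced preimages of $E,Z$.

Then $H^j(F_f)=H^j(\tilde E,\psi_y\mathbb Q)$, and $T_s$ is induced by $y\mapsto\mathbf e(1/\delta)y$. This cohomology is computed by the relative logarithmic de Rham complex tensored with $\mathcal O_{\tilde E}$. The stupid filtration gives $F$, and its spectral sequence degenerates at $E_1$. Up to a non-zero constant, $N$ is the connecting map from the absolute logarithmic complex.

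Write $\omega=df/f$ and $\Omega^p_{\rm rel}=\Omega_Y^p(\log D)/\omega\wedge\Omega_Y^{p-1}(\log D)$. For $a\in[0,1)$, let $E_a$ be the union of the $D_\rho\subset E$ with $ah(\rho)\in\mathbb Z$. For $a\in\delta^{-1}\mathbb Z$, the $\mathbf e(a)$-eigensheaves of $\mathcal O_{\tilde Y}$ and of the ideal of $\tilde E$ are $f^a\mathcal O_Y(\lfloor aD'\rfloor)$ and $f^a\mathcal O_Y(\lfloor aD'\rfloor-E_a)$. For other $a$, $E_a$ is empty. So, with $L_a=\mathcal O_Y(\lfloor aD'\rfloor)|_{E_a}$, the description reads
$$\mathrm{Gr}_F^pH^{p+q}(F_f,\mathbb C)_{\mathbf e(a)}=H^q(E_a,\Omega^p_{\rm rel}\otimes L_a).\tag{4}$$
Moreover $\mathrm{Gr}_FN$ is, up to a non-zero constant, the connecting map of the following sequence tensored with $L_a$:
$$0\to\Omega^{p-1}_{\rm rel}\xrightarrow{\ \omega\wedge\ }\Omega_Y^p(\log D)\to\Omega^p_{\rm rel}\to0 .\tag{5}$$

### 3.2. A vanishing lemma

**Lemma 2.** *Let $\beta,\epsilon\ge0$ and $J_0\subset\{l:h(e_l)=0\}$. Assume that $\beta>0$ or $J_0=\emptyset$. Then the algebraic line bundle*
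$$\mathcal O_Y\Big(-\sum_\rho\lceil\beta h(\rho)+\epsilon\min\rho\rceil D_\rho-\sum_{l\in J_0}D_{e_l}\Big)$$
*has no higher cohomology.*

*Proof.* Fix $m\in\mathbb Z^n$ and put $\varphi=\beta h+\epsilon\min-\langle m,\cdot\rangle$. This function is concave and is linear on each cone. Call a ray $\rho$ *bad* if $\varphi(\rho)>0$, or if $\rho=e_l$ with $l\in J_0$ and $m_l=0$.

Let $\Delta$ be the union, over all cones, of the convex hulls of their bad generators. By [CLS, Theorem 9.1.3], the degree $m$ part of $H^q$ is $\tilde H^{q-1}(\Delta)$. It suffices to show that $\Delta$ is empty or contractible.

Let $Q$ be the cone spanned by the $e_l$ with $l\in J_0$ and $m_l=0$. On $Q$ we have $\varphi\ge\beta h\ge0$. Hence
$$\Delta'=\{\varphi>0\}\cup(Q\setminus\{0\})$$
is convex, and so it contains $\Delta$.

Every ray $\rho$ in $Q$ is bad. Indeed, if $h(\rho)>0$ then $\varphi(\rho)>0$, and otherwise $\rho$ is one of the unit vectors spanning $Q$.

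Write $w\in\Delta'$ as $\sum w_\rho\rho$ with $w_\rho>0$, using the smallest cone containing $w$. At least one of these rays is bad. This is clear if $\varphi(w)>0$. If $w\in Q$, all these rays lie in $Q$, which is a face of the orthant. Therefore
$$w\mapsto\sum_{\rho\text{ bad}}w_\rho\,\rho\Big/\sum_{\rho\text{ bad}}w_\rho$$
is a retraction of the convex set $\Delta'$ onto $\Delta$. ∎

**Lemma 3.** *Let $\beta>0$ and $a\in[0,1)$ with $a+\beta\in\mathbb Z$. The sheaf $\Omega^i_Y(\log D')(-\lceil\beta D'\rceil)|_{E_a}$ has no higher cohomology, and its space of sections is $K^i_{f,\beta}$.*

*Proof.* The only toric divisors not in $D'$ are the $D_{e_l}$ with $h(e_l)=0$. Taking residues along them gives
$$\Omega^i_Y(\log D')=\bigoplus_{|J|=i}\mathcal O_Y\Big(-\sum_{l\in J,\ h(e_l)=0}D_{e_l}\Big)\frac{dx_J}{x_J}.$$
So each summand of our sheaf is the quotient of the bundle of Lemma 2 with $\epsilon=0$ by the one with small $\epsilon>0$. This proves the vanishing. It also shows that the sections are the quotient of the two spaces of sections.

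The first space is spanned by the $x^m$ with $m\in\beta\Gamma_+$ and $m_l>0$ for all $l\in J$. (The last inequality is automatic if $h(e_l)>0$.) Such a monomial survives in the quotient exactly when $\langle m,\rho\rangle=\beta h(\rho)$ for some ray with $\min\rho>0$.

Since $h$ and $\min$ are linear on cones, this is equivalent to $\langle m,w\rangle=\beta h(w)$ for some $w$ with $\min w>0$. That means $m\in\beta\Gamma$. ∎

Since $E$ is projective, Lemma 3 holds analytically too. Lemma 2 with $\beta=0$ also gives $H^0(E,\mathcal O_E)=\mathbb C$ and $H^{q}(E,\mathcal O_E)=0$ for $q>0$. By (4),
$$\mathrm{Gr}_F^0\tilde H^j(F_f,\mathbb C)_1=0\quad\text{for all }j.\tag{6}$$

### 3.3. The Koszul resolution

Put $\mathcal E^i_k=\Omega_Y^i(\log D')(kZ)$. Near a point of $E$ we can write $f=z\prod y_l^{h_l}$. Here the product is non-empty, the $y_l$ are coordinates, all $h_l>0$, and $z$ is a unit or a further coordinate. Thus
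$$z\omega=dz+z\sum h_l\,dy_l/y_l$$
is a nowhere vanishing local section of $\Omega_Y^1(\log D')$. So for every $p\in\mathbb Z$, the complex of vector bundles $(\mathcal E^i_{i-p},\ \omega\wedge)_{i\ge0}$ is exact near $E$. Let $\mathcal Z^i_k\subset\mathcal E^i_k$ be the kernel of $\omega\wedge$.

The same local formula shows that $\Omega_Y^p(\log D)=\Omega_Y^p(\log D')+\omega\wedge\Omega_Y^{p-1}(\log D')$. Hence $\omega\wedge$ identifies $\Omega^p_{\rm rel}$ with $\omega\wedge\mathcal E^p_0=\mathcal Z^{p+1}_1$. We obtain a resolution
$$0\to\Omega^p_{\rm rel}\to\mathcal E^{p+1}_1\to\mathcal E^{p+2}_2\to\cdots .\tag{7}$$
It is locally split, so it stays exact after tensoring with $L_a$. It is also exact for $p<0$, with zero terms in negative exterior degrees.

Let $\alpha=p+a$. Multiplication by $f^{k}$ identifies $\mathcal O(kZ)$ with $\mathcal O(-kD')$. It therefore identifies $\mathcal E^i_{i-p}\otimes L_a$, for $i>p$, with the sheaf of Lemma 3 for $\beta=i-\alpha$. Under this identification, $\omega\wedge$ becomes $df\wedge$, and the inclusion $\mathcal E^i_k\subset\mathcal E^i_{k+1}$ becomes multiplication by $f$.

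For $m\in\beta\Gamma$ and $m'\in\Gamma_+$, we have $m+m'\in(\beta+1)\Gamma$ exactly when $m/\beta$ and $m'$ lie in a common compact face. So on sections these two maps are $df_\Gamma\wedge$ and $f_\Gamma\cdot$ in $K_f$.

By (4), (7) and Lemma 3, the group $\mathrm{Gr}_F^pH^j(F_f,\mathbb C)_{\mathbf e(\alpha)}$ is the cohomology of $(K^i_{f,i-\alpha})_{i>p}$ at $i=j+1$. The terms with $i\le p$ vanish, except for $K^0_{f,0}=\mathbb C$ when $\alpha=0$. That term maps onto the line spanned by $df_\Gamma$, which represents $1\in H^0(F_f)$. So the full complex computes reduced cohomology.

It remains to identify $N$. The sequence (5) has become
$$0\to\mathcal Z^p_1\to\Omega_Y^p(\log D)\to\mathcal Z^{p+1}_1\to0 .$$
It is contained termwise in the exact sequence
$$0\to\mathcal Z^p_1\to\mathcal E^p_1\to\mathcal Z^{p+1}_2\to0 .$$
So the connecting map of the first is that of the second, composed with the map induced by $\mathcal Z^{p+1}_1\subset\mathcal Z_2^{p+1}$. On the resolutions (7), this composite is induced, up to sign, by the inclusions $\mathcal E^i_{i-p}\subset\mathcal E^i_{i-p+1}$. These give multiplication by $f_\Gamma$.

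All the constructions commute with finite diagonal symmetries of $f$. This proves Theorem B. ∎

## 4. Weights, and the proof of Theorem A

We first decompose $\tilde H^j(F_f)$ geometrically into pure pieces with unknown multiplicities. We then determine these multiplicities using Theorem B.

The map $\pi$ is a simultaneous embedded resolution, near $E$, of the family $f_\Gamma+s(f-f_\Gamma)$, $s\in\mathbb C$. The Milnor cohomology groups thus form variations of mixed Hodge structure, and their spectral pairs are constant. So we may assume $f=f_\Gamma$.

We use algebraic mixed Hodge modules [Sa2]. Fix a finite group $G\subset(\mathbb C^*)^n$ preserving $f$.

### Step 1. A toric degeneration

Consider the affine toric variety
$$\mathcal X=\operatorname{Spec}\mathbb C\big[x^my^{-k}: m\in\mathbb N^n,\ k\in\mathbb Z,\ k\le\delta\nu(m)\big].$$
Note that $\delta\nu$ is integral on $\mathbb N^n$, because $\nu(m)=\min_{h(\rho)>0}\langle m,\rho\rangle/h(\rho)$. The variety $\mathcal X$ has a fixed point $0$, and $\{y\ne0\}=\mathbb C^n\times\mathbb C^*$.

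Let $U\subset\mathcal X$ be the reduced subvariety $\{x_1=\dots=x_n=y=0\}$. Its orbits correspond to the faces of the cone of exponents $(m,k)$ cut out by forms $\langle w,m\rangle-ck$ with $\min w>0$ and $c>0$. These faces are the graphs of $\delta\nu$ over the cones $C_\sigma$.

So $U$ is the union of the varieties $U_\sigma=\operatorname{Spec}A_\sigma$, where $x^m\in A_\sigma$ corresponds to $x^my^{-\delta\nu(m)}$. Let $O_\sigma$ be the open orbit of $U_\sigma$, and let $\mathrm{IC}_\sigma$ be the intersection Hodge module of $U_\sigma$, of weight $d(\sigma)$.

The function $\hat f=y^{-\delta}f$ is regular on $\mathcal X$ and restricts to $f_\sigma$ on $U_\sigma$. Let $\psi$ denote the unshifted unipotent nearby cycle functor of $y^\delta$. It is isomorphic to that of $y$. Put
$$S=\{\hat f=1\},\qquad\mathcal G=(\psi\mathbb Q_{\mathcal X})|_U,\qquad\Phi(\mathcal M)=R\Gamma(U,U\cap S;\mathcal M).$$
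The group $G\times\mu_\delta$ acts on $\mathcal X$ through its torus. It preserves $S$ and $y^\delta$.

### Step 2. The composition factors of $\mathcal G$

**Claim.** *Each cohomology module $\mathcal H^i\mathcal G$ is, equivariantly, an iterated extension of Tate twists of the $\mathrm{IC}_\sigma$ with their natural equivariant structures.*

We use the known stalks of toric intersection complexes [Fi], [DL], [dCMM], [Sa4]. On each orbit of a $d$-dimensional toric variety, the cohomology sheaves of $\mathrm{IC}[-d]$ vanish in odd degrees. In degree $2k$ they are constant of type $(k,k)$. For $O_\sigma\subset U_\tau$, their ranks are the coefficients of $g^*_{\sigma\tau}$, the $g$-polynomial of the opposite of $[\sigma,\tau]$.

Let $\mathcal D$ be the triangulated category of complexes on $\mathcal X$ whose composition factors are Tate twists of intersection modules of orbit closures. It is stable under duality. By the description of the stalks, it is generated by the Tate twists of the constant sheaves on orbits, extended by zero. So it is stable under restriction to $U$.

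Let $\iota$ be the inclusion of the smooth open set $\{y\ne0\}$. Then $\mathcal D$ contains $\iota_!\mathbb Q$, hence $\iota_*\mathbb Q$, hence $(\iota_*\mathbb Q)|_U$. The last complex is equivariant for the whole torus. For a connected group, an equivariant structure on a perverse sheaf is unique and passes to subquotients. So the claim holds with $(\iota_*\mathbb Q)|_U$ in place of $\mathcal G$.

Now use the standard triangle
$$(\iota_*\mathbb Q)|_U\to\mathcal G\xrightarrow{\,N\,}\mathcal G(-1)\to .$$
It shows that the kernel of $N$ on $\mathcal H^i\mathcal G$ is a quotient of $\mathcal H^i((\iota_*\mathbb Q)|_U)$. The operator $N$ is nilpotent, and $\ker N^{s+1}/\ker N^s$ embeds in $(\ker N)(-s)$. The claim follows.

### Step 3. Comparison with the Milnor fiber

**Claim.** *There are equivariant isomorphisms of mixed Hodge structures*
$$\tilde H^j(F_f)\cong H^{j+1}\Phi(\mathcal G).\tag{8}$$

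We show that the natural morphisms give
$$H^j(F_f)=H^j(\tilde E,\psi\mathbb Q)\overset{(a)}\cong H^j(\tilde E\setminus\tilde Z,\psi\mathbb Q)\overset{(b)}\cong H^j(U\cap S,\psi\mathbb Q_S)\overset{(c)}\cong H^j(U\cap S,\mathcal G).$$
These morphisms exist for mixed Hodge modules, so bijectivity can be checked topologically.

(a) This is local along $E\cap Z$. There $f=z\prod y_l^{h_l}$, and $E$ is a union of some of the hyperplanes $y_l=0$. In polar coordinates, the cohomology of $\psi_f\mathbb Q$ on the intersection of $E$ with a polydisc is that of a product. One factor is the space of angles with $\arg f=0$. The other is the space of the radii and the remaining coordinates of points of $E$. The radius $|z|$ ranges independently over a half-open interval. Deleting $|z|=0$ therefore does not change the homotopy type.

(b) For $0\le k\le\delta\nu(m)$, the function $(x^my^{-k})^\delta=x^{\delta m}/f^k$ is regular on $Y\setminus Z$. By normality we get a morphism $\tilde Y\setminus\tilde Z\to S$. It is an isomorphism over $y\ne0$, and the preimage of $U\cap S$ is $\tilde E\setminus\tilde Z$.

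The functions $x_l$ and $x^m/f$, for $c_m\ne0$, define a proper map from $Y\setminus Z$ to an affine space. Indeed, $Y\setminus Z$ is the preimage of the chart of the blow-up of $\mathfrak a$ on which $f$ generates $\mathfrak a$. These functions are also regular on $S$. So $\tilde Y\setminus\tilde Z\to S$ is proper, and proper base change gives (b).

(c) Rescaling $y$ gives an étale map $\mathbb C^*\times S\to\mathcal X$ that pulls $y$ back to $cy$, where $c$ is the coordinate on $\mathbb C^*$. The Milnor fiber of $cy$ at $(1,s)$ is the part of the Milnor tube of $y|_S$ at $s$ over a disc not containing $0$. So it retracts onto the Milnor fiber of $y|_S$. This gives (c).

Finally, choose a one-parameter subgroup contracting $\mathcal X$ to $0$. Since $\mathcal G$ is constructible along orbits, $R\Gamma(U,\mathcal G)=\mathcal G_0$. Since $y$ is homogeneous, its Milnor fiber at $0$ is homotopy equivalent to $y^{-1}(1)=\mathbb C^n$. Thus $R\Gamma(U,\mathcal G)=\mathbb Q$, and (8) follows from the exact sequence of the pair.

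### Step 4. The pure pieces

We have $\Phi(\mathrm{IC}_\emptyset)=\mathbb Q$. Let $\sigma\ne\emptyset$. The function $f_\sigma$ is homogeneous for a contracting action on $U_\sigma$. Hence $\Phi(\mathrm{IC}_\sigma)$ is the stalk at $0$ of the vanishing cycle module $\phi_{f_\sigma}\mathrm{IC}_\sigma$, and the monodromy is induced by a generator of $\mu_\delta$.

By non-degeneracy, $f_\sigma$ has no critical point on any orbit other than $0$. So this module is supported at $0$. Therefore $\Phi(\mathrm{IC}_\sigma)$ is a single mixed Hodge structure $P_\sigma$, in degree $0$.

The weight filtration of $P_\sigma$ is the shifted monodromy filtration [Sa2], and the monodromy has finite order. So $P_\sigma$ is pure of weight $d(\sigma)$ for the eigenvalue $1$, and pure of weight $d(\sigma)-1$ for the other eigenvalues.

By Step 2, $\Phi$ is thus exact on the modules that occur, and (8) gives $\tilde H^j(F_f)\cong\Phi(\mathcal H^{j+1}\mathcal G)$. Define
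$$M^j_\sigma(t)=\sum_p\big(\text{multiplicity of }\mathrm{IC}_\sigma(-p)\text{ in }\mathcal H^{j+1}\mathcal G\big)\,t^p .$$
Then $\tilde H^j(F_f)$ is an equivariant iterated extension of the $P_\sigma(-p)$, with multiplicities given by $M^j_\sigma$.

Next we compute the spectrum of $P_\sigma$. For a mixed Hodge structure $P$ with an action of $G\times\mu_\delta$, put
$$\mathrm{sp}(P)=\sum_\alpha\big(\text{class of }\mathrm{Gr}_F^{\lfloor\alpha\rfloor}P_{\mathbf e(\alpha)}\big)\,t^\alpha ,$$
with coefficients in the representation ring of $G$. Let $\hat q^G_\sigma$ and $\ell^G_\sigma$ be the equivariant Hilbert polynomials of $\bar A_\sigma$ and $B_\sigma$. They satisfy (1), by the proof of Lemma 1. We claim that
$$\mathrm{sp}(P_\sigma)=t^{d(\sigma)}\ell^G_\sigma(1/t).\tag{9}$$

We use Batyrev's theorem [Ba]; see also [Sti]. Let $g$ be a Laurent polynomial on a $d$-dimensional torus $O$, non-degenerate for its $d$-dimensional Newton polytope $\Pi$. Then $\mathrm{Gr}_F^pH^d(O,g^{-1}(0))$ is the degree $d-p$ part of
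$$\mathbb C[\operatorname{cone}(1\times\Pi)\cap\mathbb Z^{d+1}]/(x_0g,\ x_0x_l\partial_lg).$$
The isomorphism is natural, so it is equivariant for translations preserving $g$.

Apply this to $g=f_\tau-1$ on $O_\tau$. Since $f_\tau$ is a linear combination of its logarithmic derivatives, the ideal contains $x_0$. The quotient is therefore $\bar A_\tau$, graded as a vector space by $\lceil\nu\rceil$. The monomial $x^m$ has eigenvalue $\mathbf e(-\nu(m))$. Thus
$$\mathrm{sp}\,H^{d(\tau)}(O_\tau,O_\tau\cap S)=t^{d(\tau)}\hat q^G_\tau(1/t).\tag{10}$$

Let $\iota_\tau$ be the inclusion of $O_\tau$, and let $\mathbb L$ be the class of $\mathbb Q(-1)$. In the Grothendieck group, the stalks recalled in Step 2 give
$$\mathrm{IC}_\tau=\sum_{\sigma\le\tau}(-1)^{d(\tau)-d(\sigma)}g^*_{\sigma\tau}(\mathbb L)\;\iota_{\sigma!}\mathbb Q[d(\sigma)].$$
The inverse of this matrix is $(g_{\sigma\tau}(\mathbb L))$, by [Stan, Corollary 8.3]. Inverting and dualizing, we get
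$$\iota_{\tau*}\mathbb Q[d(\tau)]=\sum_{\sigma\le\tau}\mathbb L^{d(\tau)-d(\sigma)}g_{\sigma\tau}(\mathbb L^{-1})\,\mathrm{IC}_\sigma .$$
Apply $\Phi$. Restriction to $S$ commutes with $\iota_{\tau*}$, by the étale product structure in Step 3(c). So the left side becomes the group in (10). Comparing with (1) proves (9), by induction on the dimension.

In particular, Hodge symmetry for $P_\sigma$ gives
$$\ell_\sigma(t)=t^{d(\sigma)}\ell_\sigma(1/t).\tag{11}$$
By purity, we conclude that
$$\mathrm{Sp}^j_f(t,u)=\sum_\sigma\ell_\sigma(t)\,u^{\dim\sigma}M^j_\sigma(tu^2).\tag{12}$$

### Step 5. The multiplicities: $M^j_\sigma=R^j_\sigma$

Use Theorem B and Lemma 1. An element of $B_\sigma$ of degree $b$, tensored with $H^{j,p}_\sigma$, has total degree $b+j-\dim\sigma-p$. Its spectral number is therefore $d(\sigma)-b+p$. Hence
$$\mathrm{sp}\,\tilde H^j(F_f)=\sum_\sigma t^{d(\sigma)}\ell^G_\sigma(1/t)R^j_\sigma(t).$$
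Step 4 gives the same formula with $M^j_\sigma$ in place of $R^j_\sigma$. Therefore
$$\sum_\tau t^{d(\tau)}\ell^G_\tau(1/t)\,\big(M^j_\tau(t)-R^j_\tau(t)\big)=0.\tag{13}$$

Apply this to $f(x_1^r,\dots,x_n^r)$, with $G=\mu_r^n$ and with $r\delta$ in place of $\delta$. This function is non-degenerate, and its Newton degree is $\nu/r$. So $\Sigma$, $\mathcal X$ and $\mathcal G$ do not change. In particular, $M^j_\tau$ and $R^j_\tau$ are independent of $r$.

A monomial $x^m$ with $m\in C_\tau$ determines the point
$$\vartheta(m)=\big(m/r,\ \nu(m)/r\big)\in\mathbb R^{n+1}/\mathbb Z^{n+1}.$$
This point records its $G$-character and its degree modulo $\mathbb Z$. It lies in the closed subtorus $\Theta_\tau$ that is the image of the linear span of $\tau\times\{1\}$. Since $M^j_\tau$ and $R^j_\tau$ have integer exponents, (13) splits into one equation for each value of $\vartheta$.

Suppose that $\sigma$ is maximal among the faces with $M^j_\sigma\ne R^j_\sigma$. Fix a lattice point $m$ in the relative interior of $C_\sigma$, and take $r$ large. Then $\vartheta(m)$ is close to the origin. It therefore lies in $\Theta_\tau$ only if $(m,\nu(m))$ lies in the span of $\tau\times\{1\}$. This forces $\tau\ge\sigma$, because the affine span of $\tau$ meets $\Gamma_+$ exactly in $\tau$.

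By maximality, only $\sigma$ contributes to the $\vartheta(m)$-component of (13). The corresponding component of $\ell_\sigma^G$ is non-zero by Lemma 1, since $\nu(m)/r<1$. Hence $M^j_\sigma=R^j_\sigma$, a contradiction.

Together with (12), this proves **Theorem A(1)**. ∎

**Proof of Theorem A(2).** Each power $N^s$ is a morphism of mixed Hodge structures commuting with $T_s$, so it is strict for $F$. On each eigenspace it therefore has the same rank as $(\mathrm{Gr}_FN)^s$. These ranks determine the Jordan form. Now apply Theorem B, Lemma 1 and (11). ∎

**Proof of Theorem A(4).** On the fan of the triangulation, form the pure sheaf $\mathcal F'=\bigoplus_\sigma B'_\sigma\otimes\mathcal L^\sigma$, where $B'_\sigma$ is a graded space with Hilbert polynomial $q_\sigma$. Its direct image on $\Sigma$ is pure by (P3).

Each lattice point of $C_\tau$ is uniquely a lattice point of the open parallelotope of some simplex $\sigma\subset\tau$, plus a non-negative integral combination of vertices that span a simplex in $\tau$ together with $\sigma$. So the stalks of the direct image have the same Hilbert series as those of the sheaf $\mathcal F$ of Lemma 1. By (P1) and (P2), the two sheaves are isomorphic.

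The direct image changes neither the complex $K$ nor the action of $\nu$. Thus $K_f\cong K(\mathcal F')$, with $f_\Gamma$ acting as $\nu$. Conclude by Theorem B and the symmetry of $q_\sigma$. ∎

## 5. Three variables

**Proof of Theorem C.** For $\sigma\neq\emptyset$, Theorem A(3) applies. The row for 2-faces is immediate.

For an edge $\tau$, the complex $\mathcal C^{\bullet,0}_\tau$ is $\mathbb C\to\mathbb C^{a_\tau}$ in degrees $1,2$. The map is injective if $a_\tau>0$. The complex $\mathcal C^{\bullet,1}_\tau$ is a space of dimension $k(\tau)-2$ in degree $1$. This gives the second row.

For a vertex $v$, the link is a subgraph of a circle. It is non-empty because $\Gamma$ is connected and is not a point. There are three complexes.

- $\mathcal C_v^{\bullet,0}$ is the augmented cochain complex of the link. It contributes $c_v-1$ for $j=1$ and $o_v$ for $j=2$.
- $\mathcal C_v^{\bullet,1}$ is the map $\mathbb C^{I(v)}/V_v\to\bigoplus_\tau\mathbb C^{I(\tau)}/V_\tau$, summed over the edges through $v$. The source has dimension $k(v)-1$, the target $b_v$, and the kernel $\varepsilon_v$.
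- $\mathcal C_v^{\bullet,2}$ has dimension $[k(v)=3]$ and lies in degree $0$.

This gives the third row.

Now let $\sigma=\emptyset$. By (6), $\tilde H^0(F_f)_1=0$, so $R^j_\emptyset=0$ for $j\le0$. All the $R^0_\sigma$ then vanish, so $F_f$ is connected. Also by (6), the space $H^1(F_f)_1$ equals its $\mathrm{Gr}_F^1$, so $N=0$ on it.

The first Betti number of the local complement of $f^{-1}(0)$ is the number of irreducible components of $f^{-1}(0)$. By the Wang sequence, $\dim H^1(F_f)_1$ is this number minus one.

Since $Z$ is smooth near $E$, the components other than coordinate planes correspond to the connected components of $Z\cap E$. The map from $Y$ to the toric variety of $\Gamma_+$ has connected fibers, so we may count there. The image of $E$ is the union of the projective toric varieties of the faces. The image of $Z$ meets such a variety in:

- nothing, for a vertex;
- $\mathrm{len}(\tau)$ points, for an edge $\tau$ of lattice length $\mathrm{len}(\tau)$;
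- an ample, hence connected, curve, for a 2-face.

It follows that
$$\dim H^1(F_f)_1=\kappa+\sum_{a_\tau=0}(\mathrm{len}(\tau)-1).$$
For an edge, the part of $\ell_\tau$ with integer exponents is $(\mathrm{len}(\tau)-1)t$. For a vertex it is zero. So Theorem A(1) gives $R^1_\emptyset=\kappa t$.

Finally, $g_{\emptyset\tau}=1+(\#\text{vertices of }\tau-3)t$ for a polygon $\tau$. Formula (3) then gives $R^2_\emptyset-R^1_\emptyset=\theta t+n_0t^2$, the constant term being zero by (6). ∎

**Example 1.** For $f=x^2y^2+z^4$, the theorems give
$$\mathrm{Sp}^1_f=(t^{3/4}+t+t^{5/4})u,$$
$$\mathrm{Sp}^2_f=(t^{5/4}+t^{3/2}+t^{7/4})u^2+(t^{7/4}+t^2+t^{9/4})u^3 .$$
Their difference at $u=1$ is the spectrum in [JKSY1, Example 1.4c]. There the spectral number $5/4$ cancels.

**Example 2.** Let $f_a=x^5y^a+x^2y^2z^2+z^5$, with $a=5$ or $7$. In both cases $\Gamma$ consists of two edges meeting at $v=(2,2,2)$, with the same sets $I(\sigma)$, and $\ell_v=t^{1/2}$. The two edges span the same plane only for $a=5$. So $R^1_v=1+t$ for $a=5$, and $R^1_v=1$ for $a=7$.

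The eigenvalue $-1$ thus has multiplicity $2$ on $H^1(F_{f_5})$ and multiplicity $1$ on $H^1(F_{f_7})$. In both cases it has the same multiplicity on $H^2$ as on $H^1$, so the zeta function does not detect it.

This example also shows that the $R^j_\sigma$, unlike their alternating sum (3), are not determined by the poset of faces and the sets $I(\sigma)$.
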